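\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\DP}{\textsc{DP}}
\newcommand{\dpc}{\textsc{PDPC}}
\newcommand{\problem}[2]{\begin{center}\fbox{\parbox{13cm}{#1\\[-2mm]\hrule\medskip #2}}\end{center}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{obs}{Observation}

\title{Planar Disjoint-Paths Completion in Linear Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent In {\sc Planar Disjoint Paths Completion} the input is a plane graph, $k$ pairs of terminals, and an empty region of the embedding. The goal is to draw as few non-crossing edges as possible in the region so that the pairs can be linked by disjoint paths. Adler, Kolliopoulos, and Thilikos proved that $k^{2^k}$ new edges suffice if any number does, and solved the problem in $f(k)\cdot n^2$ steps. We improve both results. First, we show that the exact bound on the number of new edges is $2^k-1$. Second, we solve the problem in $2^{O(k^2)}\cdot n$ steps, which is the best running time known even when no edge may be added. If $h$ regions may be used, the exact bound is $h(2^k-1)$ and the running time is $2^{O(k^2+h)}\cdot n$.
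\end{abstract}

{\bf Keywords}: Completion Problems, Disjoint Paths, Planar Graphs, Linear-Time Algorithms.

\section{Introduction}

A single-layer circuit board has been printed except for one blank area, and $k$ pairs of pins have to be joined by wires that do not touch. Existing tracks are free, while each new track must be laid in the blank area and has to be paid for. How many new tracks can be necessary, and how quickly can a cheapest set be found? This is the {\sc Planar Disjoint Paths Completion} problem (\dpc) of Adler, Kolliopoulos, and Thilikos~\cite{AKT}. We answer the first question exactly and give a linear-time algorithm for the second.

The underlying problem is {\sc Disjoint Paths} (\DP). Its input is a graph and pairs of \emph{terminals} $\{s_1,t_1\},\ldots,\{s_k,t_k\}$. It asks for paths $Q_1,\ldots,Q_k$, with $Q_i$ running from $s_i$ to $t_i$, such that any vertex shared by two paths is an endpoint of both. We assume that the pairs are distinct and that $s_i\ne t_i$.

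\paragraph{Earlier work.}
Robertson and Seymour~\cite{RS} showed that \DP\ is fixed-parameter tractable. On planar graphs, Reed, Robertson, Schrijver, and Seymour~\cite{RRSS} obtained a linear dependence on $n$. Lokshtanov et al.~\cite{LMPSZ} reached $2^{O(k^2)}n^{O(1)}$ steps by combining the homology method of Schrijver~\cite{Sch} with the irrelevant vertex theorem of~\cite{AKKLST}. The best known bound is $2^{O(k^2)}n$, due to Cho, Oh, and Oh~\cite{COO}; see~\cite{COW} for surfaces. These algorithms find some solution, and do not minimize a cost. For minimizing total length, the recent algorithm of Zhao and Xiao~\cite{ZX} works in all undirected graphs, but the exponent of its running time depends on $k$.

For \dpc, it is proved in~\cite{AKT} that a minimum set of new edges has size at most $k^{2^k}$ and can be found in $f(k)\cdot n^2$ steps. That algorithm lists all possible shapes of this set, tests for rooted topological minors, and ends with Courcelle's theorem. The function $f$ is not made explicit, and the list of shapes alone has triply exponential length. Irrelevant vertices can now be removed in linear time for many problems on embedded graphs~\cite{GKST}. However, dynamic programming over a tree decomposition does not lead to $2^{O(k^2)}$, because the treewidth that remains can be exponential in $k$~\cite{AK}.

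\paragraph{Basic concepts.}
Let $G$ be a graph, possibly disconnected, embedded in the sphere. A \emph{region} is a connected open set $F$, disjoint from $G$, that is a face of an auxiliary plane graph meeting $G$ only in common vertices. The outer-cactus sets of~\cite{AKT} are regions. The boundary of $F$ may have several components, and a walk along it may visit a vertex of $G$ several times. Each visit is a \emph{corner} of $F$. Given disjoint regions, a \emph{patch} is a set of pairwise non-crossing new edges, each drawn inside a region between two of its corners.

\problem{$\dpc(G,s_1,t_1,\ldots,s_k,t_k,F_1,\ldots,F_h)$}{
\textbf{Input:} A plane graph $G$, $k$ pairs of terminals, and $h\ge1$ disjoint regions.\\
\textbf{Task:} Find a smallest patch $P$ such that \DP\ has a solution in $G\cup P$, or report that there is none.}

\noindent The problem of~\cite{AKT} is the case $h=1$. We write $n$ for the size of the input, regions included. A \emph{solution} is a patch together with the $k$ paths, where every patch edge is used.

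\paragraph{Our results.}
Our combinatorial result, Theorem~\ref{thm:size}, says that a smallest patch has at most $2^k-1$ edges in each region, and that this is attained for all $k$ and $h$. Our main result is the following.

\begin{theorem}\label{thm:main}
\dpc\ can be solved deterministically in $2^{O(k^2+h)}\cdot n$ steps. In particular, for one region it can be solved in $2^{O(k^2)}\cdot n$ steps.
\end{theorem}

A region without corners turns \dpc\ into \DP. So any better bound for one region would also improve the algorithm of~\cite{COO}. We do not use that algorithm as a subroutine. In Section~\ref{sec:further} we deduce that patches with a bounded number of crossings can also be optimized in linear time, an extension proposed in~\cite{AKT}.

\subsection{Proof strategy}

\paragraph{Combinatorial theorem.}
We reroute paths by the reflection argument of~\cite{AKT}, which also appears in the work of Schaefer and \v{S}tefankovi\v{c} on string graphs~\cite{SS}. In~\cite{AKT} it bounds the degree and the diameter of the dual of the patch. We apply the pigeonhole principle to the whole dual at once. The matching example is adapted from Adler and Krause~\cite{AK}. We also show that an optimal solution has only $O(k+h)$ \emph{turns}, places where a path returns to the boundary of a region next to where it entered.

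\paragraph{The algorithm for \dpc.}
Following Schrijver~\cite{Sch}, we describe the solutions of a given topological type by labels from a free group. The number of patch edges then becomes a sum of distances in a tree. We allow labels at midpoints of edges, and minimize the relaxed sum by a descent method in the style of Kolmogorov~\cite{Kol} and Hirai~\cite{Hir}. Some optimal solution is obtained by rounding the relaxed labels.

The key point is that this rounding is an instance of {\sc Almost 2-SAT} in which each violated clause is a turn. Its parameter is therefore $O(k+h)$, although the patch may have exponentially many edges. This is done in Section~\ref{sec:algo}.

In Section~\ref{sec:irrel} we list $2^{O(k^2)}h^{O(k)}$ topological types, one of which contains an optimal solution. Each comes with labels that are correct outside a small set, so that the descent takes linear time. The plan of cutting out long annuli and controlling the winding inside them comes from~\cite{RRSS,CMPP,LMPSZ,COO}. We give full proofs, since we must preserve the cost.

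\section{Preliminaries}

\noindent{\bf Radial graphs.}
The \emph{radial graph} $R$ of a connected plane graph $G$ has the vertices and the faces of $G$ as its \emph{nodes}. It has one edge, called an \emph{angle}, for each visit of a facial walk to a vertex. We draw $R$ so that each of its faces contains exactly one edge of $G$. The next two facts are standard.

\begin{obs}\label{obs:levels}
Let $G$ be simple, and let $Z$ be a connected subgraph of $R$ containing a vertex of $G$. Measure distances in $R$ from $V(G)\cap V(Z)$. For even $j\ge2$, remove from the sphere the closed faces at distance less than $j$. What remains is a union of disjoint open disks, the \emph{$j$-disks}, which contain exactly the nodes at distance more than $j$. Each is bounded by a cycle of $G$ whose vertices are at distance $j$. Each $(j+2)$-disk lies, with its boundary, inside a $j$-disk.
\end{obs}

Indeed, the removed faces are connected in the dual graph, so each component of the other faces is cut off by a cycle of $G$. The second fact is Menger's theorem in an annulus.

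\begin{obs}\label{obs:menger}
Suppose that two disjoint cycles of $G$ bound a closed annulus in which they are joined by at most $m$ disjoint paths, where $m\ge1$. Then a cycle of $R$ of length at most $2m$ that lies in the annulus and goes around it can be found in $O(mn)$ steps.
\end{obs}

\noindent{\bf The free group.}
Let $\Gamma$ be the free group on $a_1,\ldots,a_k$, and let $|g|$ be the reduced length of $g\in\Gamma$. A word equals $1$ if and only if its letters can be matched in inverse pairs without crossings. Let $T$ be the subdivided Cayley tree of $\Gamma$. Its \emph{even} nodes are the elements of $\Gamma$. Its \emph{odd} nodes are the pairs $\{g,ga_i\}$, each adjacent to its two elements. Left multiplication by $\Gamma$ preserves parity and the distance $d$ of $T$. If $g=cbc^{-1}$ with $b$ cyclically reduced, then $g$ moves every node by at least $2|b|$. If two points move along geodesics of a tree at constant speeds, then their distance is a convex function of time.

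\medskip
We use two results from the literature.

\begin{proposition}[\cite{AKKLST}; {\cite[Theorem 1]{Maz}}]\label{prop:irr}
There is a function $\iota(k)=2^{O(k)}$ with the following property. Consider an instance of \DP\ on a plane graph with $2k$ distinct terminals. Suppose that $\iota(k)$ disjoint cycles bound nested open disks, all containing a vertex $v$ and no terminal. Then deleting $v$ does not change the answer.
\end{proposition}

\begin{proposition}[\cite{IOY,RaSa}]\label{prop:sat}
Let a 2-CNF formula of length $m$ with hard and soft clauses and an integer $q$ be given. In $2^{O(q)}m$ steps one can find an assignment that satisfies all hard clauses and violates as few soft clauses as possible, or report that no such assignment violates at most $q$ soft clauses.
\end{proposition}

The cited algorithms treat all clauses as soft. A hard clause is simulated by $q+1$ copies.

\section{Bounding the size of the completion}

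\begin{theorem}\label{thm:size}
A smallest patch has at most $2^k-1$ edges in each region. For all $k,h\ge1$ there is an instance whose smallest patch has exactly $h(2^k-1)$ edges.
\end{theorem}

An \emph{even arc} of a solution is a simple curve inside a region that crosses at least one patch edge, crosses no patch edge twice, and crosses every path an even number of times. A solution without even arcs is \emph{reduced}. The following lemma is essentially from~\cite{AKT}.

\begin{lemma}\label{lem:reflect}
If a solution is not reduced, then there is a solution with fewer patch edges in which no path uses an edge of $G$ that it did not use before.
\end{lemma}

\begin{proof}
Thicken an even arc to a rectangle $B$ that the paths cross in vertical segments. On each path, number these segments $e_1,\ldots,e_{2m}$ in order of traversal. Consider, over all paths, the pieces from the end of $e_{2j-1}$ to the start of $e_{2j}$. They are disjoint curves in the disk complementary to $B$, so their pairs of endpoints do not interleave on the boundary of $B$.

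Reflect $B$ in its horizontal axis. These pairs become the pairs formed by the start of $e_{2j-1}$ and the end of $e_{2j}$. The new pairs do not interleave either, so we can join them by disjoint curves inside $B$. Use these curves as shortcuts. Each shortcut skips at least two ends of patch edges, since $e_{2j-1}$ and $e_{2j}$ lie on different edges, and it creates no new end.
\end{proof}

If a region is a disk, the ends of its patch edges are cyclically ordered. A \emph{turn} is a gap between two consecutive ends that belong to the same path.

\begin{lemma}\label{lem:reduced}
Consider a reduced solution with patch $P$.
\begin{enumerate}
\item[(a)] Each region $F$ contains at most $2^k-1$ patch edges.
\item[(b)] No component of $F\setminus P$ is incident with two different edges of the same path.
\item[(c)] If all regions are disks, then there are at most $2h+2k$ turns in total.
\end{enumerate}
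\end{lemma}

\begin{proof}
(a) Suppose that $F$ contains $m$ patch edges. Draw in $F$ the \emph{dual} of the patch, with a vertex in each component of $F\setminus P$ and an edge across each patch edge. It is connected. Keep a spanning tree, and let every other edge stop at a new leaf just after its crossing. This gives a tree with $m+1$ nodes that crosses each patch edge of $F$ exactly once. Choose a root. Assign to each node the vector in $\{0,1\}^k$ recording the parities with which the route from the root crosses $Q_1,\ldots,Q_k$. Two nodes with the same vector would be joined by an even arc. Hence $m+1\le2^k$.

(b) Otherwise a curve through this component that crosses just those two edges is an even arc.

(c) By (b), the two ends at a turn belong to one edge. So turns correspond to leaves of the duals, which are now trees. A tree with at least one edge has $2+\sum(\deg x-2)$ leaves, summed over its nodes $x$ of degree at least $3$. Suppose that there are $t\ge1$ such nodes in all regions together. By (b), their incidences with the $k$ paths form a simple bipartite planar graph. Thus $\sum\deg x\le2(k+t)-4$, and $\sum(\deg x-2)\le2k$.
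\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:size}]
The upper bound follows from Lemmata~\ref{lem:reflect} and~\ref{lem:reduced}(a). For the lower bound, define words by $B_1=a_1$ and $B_{i+1}=B_i^{-1}a_{i+1}B_i$. The word $B_i$ is reduced and has length $2^i-1$. By induction we have, letter by letter,
\begin{equation}\label{eq:word}
a_1^{-1}\,a_2^{-1}B_1\,a_3^{-1}B_2\cdots a_i^{-1}B_{i-1}=B_i^{-1}.
\end{equation}
On the boundary of a disk $F$ place, in this order,
\[
s_1,\ s_2,\ I_1,\ s_3,\ I_2,\ \ldots,\ s_k,\ I_{k-1},\ I_k,
\]
where $I_i$ is a block of $2^i-1$ vertices whose middle vertex is $t_i$. The edges of $G$ lie outside $F$. They match the other vertices of each $I_i$ in nested pairs around $t_i$. Call $I_k$ the \emph{lower half} of the boundary and the other $2^k-1$ vertices the \emph{upper half}. Cut $F$ into $h$ regions by $h-1$ disjoint curves separating the two halves, and put $2^k-1$ new isolated vertices on each curve.

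Write $a_i^{-1}$ at $s_i$ and the word $B_i$ along $I_i$. By (\ref{eq:word}), the boundary reads $B_k^{-1}B_k$. Join the halves by $2^k-1$ parallel curves through the new vertices. Each curve, and each edge of $G$, joins two inverse letters. So the path that starts at $s_i$ ends at $t_i$, and the instance has a solution.

Now take a solution with a smallest patch. By Lemma~\ref{lem:reduced}(b), each vertex on the boundary of $F$ meets at most one patch edge. Write $a_i^{-1}$ where $Q_i$ enters $F$ and $a_i$ where it leaves $F$. Then $I_i$ carries a word $B_i'$ of the form $w^{-1}a_iw$, with at most $2^i-1$ letters. The paths do not cross in $F$, so
\[
a_1^{-1}\,a_2^{-1}B'_1\,a_3^{-1}B'_2\cdots a_k^{-1}B'_{k-1}\,B'_k=1\quad\text{in }\Gamma.
\]
Suppose that $B'_j=B_j$ for all $j<i$. Apply the homomorphism that sends $a_{i+1},\ldots,a_k$ to $1$. It sends $B'_j$ to $1$ for $j>i$. By (\ref{eq:word}), it must therefore send $B_i'$ to $B_i$. Since $B_i$ is reduced and $B_i'$ is no longer than $B_i$, the two words are identical.

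By induction, the boundary reads $B_k^{-1}B_k$. Both halves are reduced words, so no piece of a path in $F$ joins a half to itself. Hence $2^k-1$ such pieces run between the halves, and each has an edge in all $h$ regions.
\end{proof}

\section{The algorithm for \dpc}\label{sec:algo}

\subsection{The hub operation}

A \emph{hub instance} consists of a connected simple plane graph $G$, $k$ pairs of terminals, and at most $h$ further vertices called \emph{hubs}. All other vertices are \emph{ordinary}, and every edge has an ordinary end. Some edges at hubs are \emph{paid}. They are partitioned into $O(k+h)$ \emph{stretches}, each a sequence of consecutive edges around a hub.

We view a hub as a small disk with its edges attached at distinct points. A \emph{solution} consists of $k$ simple curves that join the pairs and meet only at common endpoints. The curves follow the edges of $G$ and run freely inside hubs. The \emph{cost} is the number of paid edges used. Lemmata~\ref{lem:reflect} and~\ref{lem:reduced} apply with the hubs as regions. So, if there is a solution, then there is a reduced optimal one, and its cost is less than $2^{k+1}h$.

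\begin{lemma}\label{lem:hub}
\dpc\ reduces, in $2^{O(k\log k)}n$ steps, to solving $2^{O(k\log k)}$ hub instances of size $2^{O(k)}n$.
\end{lemma}

\begin{proof}
A \emph{side} of a region is a component of its complement. As in~\cite{AKT}, if a side contains no terminal, then we erase its contents and add it to the region. This keeps the optimum. A passage of a path through that side can be made part of a single patch edge. Conversely, a patch in the enlarged region can be redrawn around that side.

Now a region $F$ with $r_F$ sides splits the terminals into $r_F$ nonempty groups. These splits form a tree structure, so $r_F\le2k$ and $\sum_F\max(0,r_F-2)\le2k$.

Next we cut each region $F$ into a disk. Choose points $y_1,\ldots,y_{r_F}$, not vertices, one on each boundary component. (If a component is a single point, first extend it by a short slit.) Cut $F$ along curves from $y_1$ to the other points, disjoint except at $y_1$. Up to a homeomorphism of $F$ fixing its boundary, these curves are determined by the order in which they leave $y_1$. We try all $\prod_F(r_F-1)!\le(2k)^{2k}$ combinations of orders, and put $2^k$ new isolated vertices on each cut.

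Given a smallest patch, we can draw such cuts along a spanning tree of its dual, so that each cut crosses each patch edge at most once. Hence, for some choice of orders, a smallest patch crosses the cuts only at the new vertices, each at most once.

Place a hub in each disk. Join it by $k$ edges to each corner at a terminal, and by one edge to every other corner. Subdivide every edge of the graph once. Declare the edges at hubs paid, except those leading to the new vertices on the cuts. The paid edges form at most $\sum_F2r_F=O(k+h)$ stretches.

By Lemma~\ref{lem:reduced}(b), a smallest patch with $\ell$ edges gives a solution of cost $2\ell$ for the right choice of orders. Conversely, a solution of cost $2\ell$ gives a patch with $\ell$ edges. Finally, connected components can be solved separately, and a pair split between two components means that there is no solution.
\end{proof}

From now until Section~\ref{sec:further} we fix a hub instance of size $n$.

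\subsection{Labelings}

The \emph{variables} are the faces, which have even \emph{type}, and the ordinary vertices, which have odd type. The \emph{links} are the angles at ordinary vertices, the dual edges of the paid edges, and the dual edges of the edges at terminals. Each link is a curve between two variables.

A \emph{curve system} consists of $k$ simple curves anywhere on the sphere, the $i$th from $s_i$ to $t_i$, that meet only at common endpoints. Read $a_i$ when crossing the $i$th curve from its left to its right, and $a_i^{-1}$ in the other direction. Then every route in general position that avoids the terminals has a word in $\Gamma$. This word is invariant under homotopies that avoid the terminals and fix the ends of the route.

In particular, each directed link $xy$ gets a \emph{gain} $\phi(xy)\in\Gamma$. For any map $g$ from the variables to $\Gamma$, we call $g(x)\phi(xy)g(y)^{-1}$ a \emph{gain function} of the system. Isotopic systems have the same gain functions, where isotopies fix the terminals.

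Fix a gain function $\phi$. A \emph{labeling} $f$ assigns a node of $T$ to each variable. The \emph{length} of a link is
\[
\|xy\|=d\bigl(f(x),\phi(xy)f(y)\bigr).
\]
Passing to another gain function of the same system and replacing $f(x)$ by $g(x)f(x)$ keeps all lengths. A label is \emph{proper} if its parity is the type of its variable. A labeling is proper if all its labels are.

Let a terminal $v$ belong to $m_v$ pairs. The duals of its edges form a loop around $v$. In the word of this loop, the letters of those $m_v$ pairs have exponent sum $\pm1$, and all others have exponent sum $0$. So these links have total length at least $2m_v$ under every labeling.

A labeling is \emph{valid} if it is proper, all angles among the links have length $1$, and this total length equals $2m_v$ at every terminal. Its \emph{cost} is half the total length of the duals of the paid edges.

Let $f$ be valid. Consider a directed edge $e$ with an ordinary end $v$, left face $x$, and right face $y$. We say that $e$ \emph{carries}
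\[
\psi(e)=f(x)^{-1}\phi(xv)\phi(vy)f(y),
\]
where $xv$ and $vy$ are the angles next to $e$. By homotopy invariance, $\psi(e)$ does not depend on the choice of $v$, and the dual of $e$, if it is a link, has length $2|\psi(e)|$. Validity gives $|\psi(e)|\le1$.

\begin{lemma}\label{lem:label}
{\rm(a)} Every gain function of a solution of cost $c$ admits a valid labeling of cost $c$.
{\rm(b)} From a valid labeling of cost $c$, for any gain function, one can compute in linear time a solution whose $i$th curve uses only edges carrying $a_i$. Its cost is at most $c$.
\end{lemma}

\begin{proof}
(a) Move each curve slightly to its right, and read the gains from the moved curves. Label all faces by $1$. Label the ordinary vertices of the $i$th curve by $\{1,a_i\}$, and all unused ones by $\{1,a_1\}$. This labeling is valid and has cost $c$.

(b) Let $v$ be an ordinary vertex with $f(v)=\{g,ga_i\}$. For each angle $vx$, the element $\phi(vx)f(x)$ is $g$ or $ga_i$. So the edges at $v$ carry only $1$ and $a_i^{\pm1}$, and equally many edges carrying $a_i$ enter and leave $v$.

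Around a hub, the product of the elements carried by the outgoing edges is $1$. So we can draw disjoint curves in the hub that match entering and leaving edges carrying the same generator.

At a terminal $v$, exactly $m_v$ edges carry a letter. By the exponent sums, these are one leaving edge carrying $a_i$ for each $i$ with $s_i=v$, and one entering edge carrying $a_i$ for each $i$ with $t_i=v$.

Thus the edges and curves carrying $a_i$ form a digraph that is balanced except at $s_i$ and $t_i$. It contains a path from $s_i$ to $t_i$. Digraphs of different letters meet only at common terminals.
\end{proof}

\subsection{The descent lemma}

This subsection applies to any set of typed variables and links with gains. Give each link a positive integer weight $w(xy)$. Put $\lambda(xy)=0$ if $x$ and $y$ have the same type, and $\lambda(xy)=1$ otherwise. Writing $t^+=\max(t,0)$, define
\[
\Phi(f)=\sum_{xy}w(xy)\,\bigl(\|xy\|-\lambda(xy)\bigr)^+ .
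\]
A \emph{rounding} of a labeling keeps its proper labels and moves every improper label to a neighbor in $T$. The next lemma adapts results of Hirai~\cite{Hir} on 2-separable convex functions to the presence of gains.

\begin{lemma}\label{lem:descent}
Suppose that there are $m$ links, and that a labeling $f_0$ is given. Let $L$ bound $\Phi(f_0)$ and the distances from $1$ of all gains and labels. Then a labeling $\hat f$ that minimizes $\Phi$ can be found in $(kL)^{O(1)}m$ steps. Moreover, some rounding of $\hat f$ minimizes $\Phi$ among all proper labelings.
\end{lemma}

\begin{proof}
Let $f$ be the current labeling. Introduce a coordinate $z_{xu}\ge0$ for each variable $x$ and each neighbor $u$ of $f(x)$. Call $z$ a \emph{direction} if each variable has at most one positive coordinate. We interpret $z_{xu}$ as the speed with which the label of $x$ moves towards $u$. For a $0/1$ direction, $f+z$ is the labeling reached at time $1$.

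Consider a link $xy$, and translate $f(y)$ and its neighbors by the gain. If $\|xy\|>0$, let $u^*$ and $v^*$ be the neighbors of $f(x)$ and $f(y)$ on the path between them. Assign to the link the function
\[
\begin{cases}
\sum_{u\ne u^*}z_{xu}-z_{xu^*}+\sum_{v\ne v^*}z_{yv}-z_{yv^*}&\text{if }\|xy\|>\lambda(xy),\\[1mm]
\sum_{u\ne u^*}(z_{xu}-z_{yv^*})^++\sum_{v\ne v^*}(z_{yv}-z_{xu^*})^+&\text{if }\|xy\|=\lambda(xy)=1,\\[1mm]
\sum_u|z_{xu}-z_{yu}|&\text{if }\|xy\|=\lambda(xy)=0,\\[1mm]
0&\text{if }\|xy\|<\lambda(xy).
\end{cases}
\]
Let $\Psi(z)$ be the weighted sum of these functions. For a direction $z$, it is the right derivative of $\Phi$ along $z$. We need three facts.

\smallskip
\emph{Fact 1.} Let $f'$ be any labeling, and let $z$ move each $f(x)$ towards $f'(x)$ with speed $d(f(x),f'(x))$. Let the $0/1$ direction $z^j$ indicate the coordinates of $z$ that are at least $j$. Then
\[
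\Phi(f')\ge\Phi(f)+\Psi(z)=\Phi(f)+\sum_{j\ge1}\Psi(z^j).
\]
The inequality is convexity of $\Phi$ along this motion. The equality holds for linear functions and for positive parts of differences of two coordinates, and $\Psi$ is a sum of these.

\smallskip
\emph{Fact 2.} Split a $0/1$ direction as $z=z'+z''$, where $z'$ moves the proper labels and $z''$ the improper ones. Then
\[
\Psi(z)=\Psi(z')+\Psi(z''),\qquad\Phi(f+z')=\Phi(f)+\Psi(z'),\qquad\Phi(f+z'')=\Phi(f)+\Psi(z'').
\]
To see this, note that $\|xy\|-\lambda(xy)$ is even exactly when the two labels are both proper or both improper. The nonlinear cases have $\|xy\|=\lambda(xy)$, which proves the first equation.

Now move only one of the two classes of labels. If $\|xy\|-\lambda(xy)$ is odd, then at most one end moves. The length changes by at most $1$, and the first or the last formula is exact. If it is even and positive, then it is at least $2$, and the first formula is exact. If it is $0$, then the second or the third formula is exact by inspection.

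\smallskip
\emph{Fact 3.} A $0/1$ direction minimizing $\Psi$ can be found in $O(km(\Phi(f)+1))$ steps.

On arbitrary $0/1$ vectors, $\Psi$ is a constant plus the cut function of a network of size $O(km)$. The negative linear coefficients have total absolute value at most $2\Phi(f)$. So a minimizer is found with at most $2\Phi(f)$ augmenting paths. In this minimizer, reset to $0$ all coordinates of every variable that has at least two coordinates equal to $1$.

This does not increase the function of any link. In the first case, a reset variable contributed at least $0$. In the other cases the new value is $0$ if both ends are reset, so suppose that only $x$ is reset. In the third case, the value was at least $1$ and becomes at most $1$. In the second case, the new value is $0$ unless $y$ moves away from $x$, when it is $1$. But then $z_{yv^*}=0$, and $z_{xu}$ was $1$ for some $u\ne u^*$, so the old value was at least $1$.

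\smallskip
Start from $f_0$. While Fact 3 gives a direction with $\Psi<0$, Fact 2 gives a move that decreases $\Phi$ by at least $1$. There are at most $L$ rounds, so all labels stay within distance $2L$ of $1$, and the time bound follows. At the end, $\Psi\ge0$ on all $0/1$ directions. By Fact 1, the final labeling $\hat f$ is a minimizer.

Let $f'$ be a best proper labeling, and apply Fact 1 to $\hat f$ and $f'$. The direction $z^1$ moves every improper label. So, if $z''$ is its improper part, then $\hat f+z''$ is a rounding. We obtain
\[
\Phi(f')\ge\Phi(\hat f)+\Psi(z^1)\ge\Phi(\hat f)+\Psi(z'')=\Phi(\hat f+z'').\qedhere
\]
\end{proof}

\subsection{Reducing \dpc\ to {\sc Almost 2-SAT}}

A \emph{candidate of complexity $L$} consists of a gain function $\phi$, a labeling $f_0$, and a set $X$ of at most $L$ variables, such that
\begin{enumerate}
\item the gains and labels take at most $L$ distinct values, all within distance $L$ of $1$, and
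\item every link with $\|xy\|>\lambda(xy)$ has an end in $X$.
\end{enumerate}
It is \emph{good} if $\phi$ is a gain function of an optimal solution.

\begin{lemma}\label{lem:solve}
Given a candidate of complexity $L$, one can output in $L^{O(1)}2^{O(k+h)}n$ steps either a solution or nothing. If the candidate is good, then the output is an optimal solution.
\end{lemma}

\begin{proof}
The algorithm outputs only solutions obtained from valid labelings by Lemma~\ref{lem:label}(b), and stops if a step below fails. So we may assume that the candidate is good.

\smallskip
\emph{Relaxation.} Let $M=2^{k+2}h$, which exceeds twice the optimum, and let $M'=(4k+1)M$. Give weight $1$ to the duals of paid edges, weight $M$ to the duals of edges at terminals, and weight $M'$ to the angles.

A variable in $X$ may lie on many violated links, so we split it. For each link $xy$ with $\|xy\|>\lambda(xy)$, name its ends so that $x\in X$, and put $u=\phi(xy)f_0(y)$. Move the end $x$ of this link to a copy $x_u$, which has the type of $x$ and the initial label $u$. Join $x$ to each of its copies by a link of gain $1$ and weight $M'$. There are at most $L^3$ copies, and only the links to them contribute to $\Phi(f_0)$. Hence $\Phi(f_0)=O(L^4M')$, and we can apply Lemma~\ref{lem:descent} to get $\hat f$.

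If a labeling has $\Phi<M'$, then copies agree with their originals and all angles have length at most $1$. The links around terminals then contribute at least $M\sum_v2m_v=4kM$, and therefore exactly $4kM$. So the proper labelings with $\Phi<M'$ are exactly the valid labelings of cost less than $M/2$, and they satisfy $\Phi=4kM+2\cdot\mathrm{cost}$.

By Lemma~\ref{lem:label}, the smallest cost of a valid labeling is the optimum of the instance. Thus $\Phi(\hat f)<M'$, and we can drop the copies. By Lemma~\ref{lem:descent}, some rounding $f^*$ of $\hat f$ is valid and has optimal cost.

\smallskip
\emph{Clauses for the angles.} An improper face label has two neighbors, and we encode the choice by a Boolean variable. For each improper vertex label we use one Boolean variable per neighbor, with hard clauses saying that at most one is chosen. If none is chosen, we round arbitrarily.

An angle $vx$ gets length $1$ under every rounding unless both labels are improper. In that case $\hat f(v)$ is an even node, and $u=\phi(vx)\hat f(x)$ is adjacent to it. The angle gets length $1$ exactly when the following hard clause holds: if $x$ is rounded away from $\hat f(v)$, then $v$ is rounded to $u$.

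\smallskip
\emph{Clauses for the stretches.} Regard the edges at each terminal as one more stretch, starting anywhere. Guess the rounded labels of the first and the last face of each stretch, and fix them by hard clauses. There are $2^{O(k+h)}$ guesses.

Consider a stretch whose dual links pass through the faces $x_0,\ldots,x_m$. For a rounding $f$, put
\[
u_j=\phi(x_0x_1)\cdots\phi(x_{j-1}x_j)f(x_j).
\]
The stretch has total length $\sum_jd(u_{j-1},u_j)$. Define $\hat u_j$ in the same way from $\hat f$, but use the guessed labels for $j=0$ and $j=m$. (The algorithm only needs to compare consecutive terms, so it never forms these long products.)

A \emph{run} is a maximal interval $p,\ldots,q$ on which $\hat u_j$ is one fixed odd node. Let $\alpha$ and $\beta$ be the two neighbors of this node, with $\alpha$ on the side of $\hat u_{p-1}$. Let $\omega\in\{\alpha,\beta\}$ be the neighbor on the side of $\hat u_{q+1}$.

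When $\hat u_{j-1}\ne\hat u_j$, rounding either of them changes their distance by $\pm1$, independently of the other. Hence the total length is a constant plus twice the number of changes in the sequences
\[
\alpha,\ u_p,\ \ldots,\ u_q,\ \omega,
\]
summed over all runs. The number of changes in such a sequence is twice the number of changes from $\beta$ to $\alpha$, plus $1$ if $\omega=\beta$.

For each position, ``there is no change from $\beta$ to $\alpha$ here'' is a clause with at most two literals. So the total length of the stretch is a constant plus four times the number of its violated clauses. We make these clauses soft for paid stretches and hard for terminals.

\smallskip
\emph{Few clauses are violated.} Take the guess that agrees with $f^*$. As $f^*$ is valid, $d(u_{j-1},u_j)\le2$ for all $j$. So each change in one of the sequences above is an actual step between $\alpha$ and $\beta$ across an edge of the stretch. Every change from $\beta$ to $\alpha$ follows a change from $\alpha$ to $\beta$. A violated clause therefore gives two edges of the stretch that carry inverse letters, such that all edges between them carry $1$. Different clauses give different second edges. At a terminal this is impossible, so $f^*$ satisfies all hard clauses.

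Apply Lemma~\ref{lem:label}(b) to $f^*$, and make the resulting solution reduced by Lemma~\ref{lem:reflect}. Its cost cannot be below the optimum. So it uses exactly those paid edges that carry a letter, each on the curve of that letter. Every violated soft clause thus gives a different turn. By Lemma~\ref{lem:reduced}(c), there are at most $2h+2k$ of them.

\smallskip
Apply Proposition~\ref{prop:sat} with $q=2h+2k$ for every guess. For the right guess we obtain a rounding in which all angles have length $1$. It has the same total length as $f^*$ around each terminal, and its cost is no larger. So it is a valid labeling of optimal cost. We output the solution given by the cheapest valid labeling found.
\end{proof}

\section{Applying the irrelevant vertex technique}\label{sec:irrel}

\subsection{Proof strategy}

It remains to find a good candidate. We construct a tree $S$ through the terminals that some optimal solution, up to isotopy, crosses only a few times. Few curve systems have this property.

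Where $S$ is short in the radial graph, few crossings are possible. Its long parts pass through annuli without hubs. We delete irrelevant vertices to give these annuli short boundaries, and then untwist the solution inside them at no cost.

\subsection{Annuli and linkages}

\begin{lemma}\label{lem:annuli}
There is a number $N=2^{O(k)}h$, with $N\ge2^k$, for which the following can be done in $N^{O(1)}n$ steps. We delete some ordinary vertices, leaving a hub instance with the same optimum. In its radial graph we find a subgraph $K$ with at most $N$ nodes and edges in total, and a family of disjoint closed annuli, such that:
\begin{enumerate}
\item each annulus is bounded by two cycles of $K$, contains no other point of $K$, and has terminals on both sides;
\item no node in an annulus is a hub, a terminal, or a face incident with one of these;
\item $K$ contains all terminals, and the union of $K$ and the annuli is connected.
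\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=2\iota(k)$ and $w=2D+2$. Run breadth-first search in $R$ from $s_1$, and call the distance from $s_1$ the \emph{depth}. Let $S_0$ be the union of the search paths to the terminals.

Apply Observation~\ref{obs:levels} with $Z=\{s_1\}$. For even $j\ge2$, let $\Pi_j$ be the partition of the hubs and terminals of depth more than $j$ according to their $j$-disks. As $j$ grows, elements disappear and classes split, so $\Pi_j$ changes $O(k+h)$ times. For each hub or terminal, one search that adds nodes in order of decreasing depth finds all its disks.

Consider a maximal interval $[a,b]$ on which $\Pi_j$ is constant, with $b-a\ge4w+4$, and a class that contains a terminal. Let $C_j$ bound the $j$-disk of this class. No hub or terminal lies strictly between $C_a$ and $C_b$, or on $C_b$. We define two \emph{windows}: the closed annulus between $C_{a+2}$ and $C_{a+2+2w}$, and the one between $C_{b-2w}$ and $C_b$. Over all intervals and classes there are $O(k(k+h))$ windows, and they are pairwise disjoint.

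\smallskip
\emph{Deleting vertices.} Let $Z$ consist of $S_0$ and the part of $R$ outside the interiors of the windows. It is connected, since $S_0$ crosses every window, and it contains all hubs and terminals. Delete all vertices at distance more than $D$ from $V(G)\cap V(Z)$. By Observation~\ref{obs:levels}, these are the vertices inside the $D$-disks of $Z$. So $G$ stays connected, and $Z$ is unaffected.

Take an optimal solution. Remove the hubs and the unused edges at hubs and terminals, but keep the pieces of the solution inside hubs as edges. Split each terminal into one leaf for each of its paths. This gives a feasible planar instance of \DP\ with distinct terminals. Every vertex to be deleted is separated from the terminals by $\iota(k)$ nested cycles, at distances $2,4,\ldots,D$, and these cycles are not deleted. By Proposition~\ref{prop:irr}, applied to one vertex at a time, the instance stays feasible. Its paths use no new paid edge, so the optimum is unchanged.

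\smallskip
\emph{Short cycles.} Consider a window with middle cycle $C_j$, and a family of disjoint paths across it in the remaining graph. Each path contains a vertex of $C_j$. In the original radial graph, this vertex is within distance $D$ of a vertex of $Z$. That vertex lies on $S_0$, because the boundary of the window is at distance at least $w$. So each path is reached, by a walk of length at most $2D$ inside the window, from one of the at most $2k$ nodes of $S_0$ of depth $j$.

The paths cut the window into strips, and a walk in $R$ can pass from one strip to the next only through a vertex of a path. So each of these nodes reaches at most $2D+2=w$ paths. Hence there are at most $2kw$ paths. Observation~\ref{obs:menger} gives a cycle of length at most $4kw$ in the new radial graph that goes around the window.

For each interval and class, take the annulus between the two cycles found in its two windows. Let $K$ consist of all these cycles and the parts of $S_0$ outside the interiors of the annuli. On each path of $S_0$, all nodes of depth strictly between $a+2+2w$ and $b-2w$ lie in an annulus. So each path contributes $O((k+h)w)$ nodes to $K$. The size bound and the three properties follow.
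\end{proof}

We now work in the instance given by Lemma~\ref{lem:annuli}. For each annulus $A$, compute a maximum family $\mathcal W_A$ of disjoint paths of $G$ in $A$ that join its boundary cycles and meet them only at their ends. As $G$ is connected, $1\le|\mathcal W_A|\le N$, and $N$ augmentations suffice. Fix a path $W_A\in\mathcal W_A$.

Let $S$ be a minimal tree in $K\cup\bigcup_AW_A$ that contains all terminals. It has at most $2k$ leaves. It contains every $W_A$, since $A$ has terminals on both sides. Let $A^+$ be a slightly larger annulus around $A$. Displace $S$ slightly, keeping the terminals fixed, so that it meets each $A^+$ in a single curve running beside $W_A$.

We do this in general position. Every link then crosses $S$ only $O(k)$ times. A link with no end in $K$ crosses $S$ only if it is an angle at a vertex of some $W_A$, on the side where $S$ runs. In that case it crosses $S$ once.

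The next lemma plays the role of the rerouting lemma for rings in~\cite{CMPP}.

\begin{lemma}\label{lem:untwist}
If there is a solution, then some optimal solution is isotopic to a curve system that crosses $S$ at most $N^{O(1)}$ times.
\end{lemma}

\begin{proof}
Take a reduced optimal solution. Outside the annuli $A^+$ it crosses $S$ only near vertices of $K$. It does so $O(k)$ times at an ordinary vertex and, by Lemma~\ref{lem:reduced}(a), $O(k2^k)$ times at a hub. So it suffices to treat one annulus $A$, with boundary cycles $\gamma$ and $\gamma'$, without changing anything outside it. Such a change keeps the cost.

The solution meets $A^+$ in at most $N$ disjoint \emph{strands}, since each contains a vertex of $\gamma\cup\gamma'$. Let $p$ of them \emph{traverse} $A^+$, that is, join its two boundary circles. The other strands can be isotoped to cross $S$ at most once each. So assume $p\ge1$. Clearly $p\le|\mathcal W_A|$.

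\smallskip
\emph{Heights.} Pass to the universal cover of $A^+$, with deck transformation $\tau$. The lifted strands cut it into pieces. Let $T_A$ be the incidence tree whose even nodes are the pieces and whose odd nodes are the lifted strands. The traversing strands and the pieces between them form a line in $T_A$. Identify this line with $\mathbb Z$, respecting parity, so that $\tau$ adds $2p$. Every node of $T_A$ is within distance $2N$ of the line.

Call a map from the lifted nodes of $R\cap A$ to $T_A$ \emph{admissible} if it commutes with $\tau$, sends faces to even nodes, and sends adjacent nodes to equal or adjacent nodes. The map $u$ that sends each node to the piece or strand containing it is admissible. So is its projection $\eta$ to the line.

In the same way, $p$ paths of $\mathcal W_A$, including $W_A$, define an admissible map $\theta$ to $\mathbb Z$. It is constant on each lift of $W_A$. The difference $\Delta=\eta-\theta$ is invariant under $\tau$, and changes by at most $2$ along an angle.

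Fix face nodes $y$ on $\gamma$ and $y'$ on $\gamma'$. Suppose first that $|\Delta(y')-\Delta(y)|\le18N$. Then $\eta$ changes by $O(N)$ between the ends of a lift of $W_A$. So the traversing strands have signed crossing number $O(N)$ with $S$. Being disjoint, the strands can then be isotoped in $A^+$, with their ends fixed, to cross $S$ only $O(N)$ times.

We may therefore assume, by symmetry, that $\Delta(y')-\Delta(y)>18N$. We reroute the strands so as to reach the first case.

\smallskip
\emph{Moving the labels to the line.} Let $r(x)$ be the distance in $R\cap A$ from $x$ to the face nodes of $\gamma\cup\gamma'$. Obtain $u_1(x)$ by moving $u(x)$ towards the line until its distance from the line is at most $(2N+2-r(x))^+$. This bound changes by at most $1$ along an angle, and it is even on faces. So $u_1$ is admissible. It equals $u$ where $r\le2$, and it equals $\eta$ where $r\ge2N+2$.

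\smallskip
\emph{Untwisting.} Let $U$ and $U'$ be the sets of nodes within distance $2N+2$ of the face nodes of $\gamma$ and of $\gamma'$, respectively. Then $|\Delta-\Delta(y)|\le8N$ on $U$, and $|\Delta-\Delta(y')|\le8N$ on $U'$. In particular, $U$ and $U'$ are disjoint and non-adjacent. As $p\le N$, there is an integer $m\ge1$ with
\[
16N\le\Delta(y')-\Delta(y)-2pm\le18N.
\]
Let $\eta'$ be the pointwise median of the three admissible maps
\[
\eta-2pm,\qquad\theta+\Delta(y)+8N,\qquad\eta.
\]
It is admissible, equals $\eta$ on $U$, and equals $\eta-2pm$ on $U'$. Define $u'$ to be $u_1$ on $U$, to be $\tau^{-m}u_1$ on $U'$, and to be $\eta'$ elsewhere. At both ends of any angle leaving $U$ or $U'$, we have $u'=\eta'$. Hence $u'$ is admissible.

\smallskip
\emph{Recovering strands.} For a lifted strand $J$, let $E_J$ be the set of lifted edges of $G$ in $A$ whose two faces are sent by $u'$ to the two neighbors of $J$. Both ends of such an edge are sent to $J$. The set $E_J$ is finite, since each vertex has at most one lift sent to $J$. Every vertex in the interior of $A$ has even degree in $E_J$.

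At the vertices of $\gamma$, the set $E_J$ agrees with $J$. At those of $\gamma'$, it agrees with $\tau^mJ$. Add to $E_J$ the short end pieces of $J$ beyond $\gamma$ and those of $\tau^mJ$ beyond $\gamma'$. The resulting graph has exactly two points of odd degree, and so it contains a path between them.

Choose these paths compatibly with $\tau$. They are disjoint, because their vertices have different images under $u'$. So they project to disjoint strands of $A^+$ that join the same pairs of points as before. The traversing strands have been twisted $m$ times, which decreases $\Delta(y')-\Delta(y)$ by $2pm$. This puts us in the first case.
\end{proof}

\subsection{The algorithm}

\begin{lemma}\label{lem:list}
In $N^{O(k)}n$ steps one can list $N^{O(k)}$ candidates of complexity $N^{O(k)}$ such that, if there is a solution, then one of them is good.
\end{lemma}

\begin{proof}
\emph{Curve systems.} The terminals and branch points divide $S$ into $O(k)$ \emph{segments}. Cutting the sphere along $S$ gives a disk. Its boundary has $O(k)$ \emph{sides}, namely the copies of the segments and the copies of the terminals.

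Take a curve system as in Lemma~\ref{lem:untwist}, with the fewest crossings in its isotopy class. It becomes a family of $N^{O(1)}$ non-crossing chords of the disk. No chord joins a side to itself, since an innermost such chord could be pushed across $S$.

The pairs of sides joined by chords form an outerplanar graph on $O(k)$ vertices. There are $2^{O(k)}$ choices for this graph and $N^{O(k)}$ choices for the numbers of parallel chords. These data determine the curves up to isotopy. As in~\cite{Sch}, we try all choices, and keep those that glue to a curve system.

\smallskip
\emph{Gains.} Fix such a system and a base point in the disk. For each segment $\sigma$, let $g_\sigma$ be the word of a loop at the base point that crosses $S$ exactly once, in $\sigma$. It has length $N^{O(1)}$ and can be read from the chords.

Let $\phi(xy)$ be the product of the elements $g_\sigma^{\pm1}$ over the crossings of the link $xy$ with $S$. This is a gain function of the system: take for $g(x)$ the word of a route inside the disk from the base point to $x$. Each link crosses $S$ only $O(k)$ times. So $\phi$ takes $k^{O(k)}$ values, each of length $N^{O(1)}$.

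\smallskip
\emph{Initial labels.} Let $X$ be the set of variables in $K$. Give the label $1$ to all variables outside the annuli.

Consider an annulus $A$, crossed by the segment $\sigma$. Go around $A$ in the direction in which $W_A$ comes immediately after $S$. Write the gain of this crossing of $S$ as $c\,b_1\cdots b_p\,c^{-1}$, where $b_1\cdots b_p$ is a cyclically reduced word. If $p>|\mathcal W_A|$, discard the system.

This does not discard the system of Lemma~\ref{lem:untwist}. There, some loop around $A^+$ meets the solution once in each traversing strand and nowhere else. The word of this loop is conjugate to $g_\sigma^{\pm1}$, so $p$ is at most the number of traversing strands.

If $p=0$, label all variables in $A$ by $1$. Otherwise choose $W_1=W_A,W_2,\ldots,W_p\in\mathcal W_A$ in cyclic order. Label the vertices of $W_j$ by $\{cb_1\cdots b_{j-1},\,cb_1\cdots b_j\}$. Label the nodes strictly between $W_j$ and the next chosen path by $cb_1\cdots b_j$. Then all angles in $A$ with no end in $K$ have length at most $1$. For the angles crossing $S$, this holds because the gain takes $c$ to $cb_1\cdots b_p$.

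Every other link with no end in $K$ lies outside the annuli and has gain $1$, and so it has length $0$. Thus $(\phi,f_0,X)$ is a candidate of complexity $N^{O(k)}$, where $f_0$ is the labeling just defined. It is good for the system of Lemma~\ref{lem:untwist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:hub}. For each hub instance, apply Lemmata~\ref{lem:annuli} and~\ref{lem:list}, run Lemma~\ref{lem:solve} on every candidate, and keep the cheapest solution found. This solution is optimal, and one is found whenever one exists. Since $N=2^{O(k)}h$, the total number of steps is
\[
2^{O(k\log k)}\cdot N^{O(k)}\cdot2^{O(k+h)}\cdot n=2^{O(k^2+k\log h+h)}\cdot n.
\]
As $k\log h\le k^2+\log^2h$, this is $2^{O(k^2+h)}\cdot n$.
\end{proof}

\section{Further extensions and open problems}\label{sec:further}

The authors of~\cite{AKT} suggested allowing a fixed number of crossings in the patch, and expected a quadratic algorithm. Theorem~\ref{thm:main} gives a linear one.

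\begin{corollary}
If the patch edges may cross each other at most $\xi$ times in total, then a smallest patch can be found in $2^{O((k+\xi)^2+h)}\cdot n$ steps.
\end{corollary}

\begin{proof}
Guess the number $x\le\xi$ of crossings and the region containing each. For each crossing, remove from its region a small disk with four new vertices on its boundary. The position of this disk is immaterial up to homeomorphism. Guess also the order and direction in which the paths pass through these disks, joining opposite vertices. There are $h^{\xi}(k+\xi)^{O(\xi)}$ guesses.

Each guess splits the paths into $k+2x$ pieces with prescribed ends. Crossing-free patches with $\ell+2x$ edges for these $k+2x$ pairs correspond to patches with $\ell$ edges and the guessed crossings. Apply Theorem~\ref{thm:main} to each guess.
\end{proof}

Our bound is exponential in $h$. It therefore does not settle the question, raised in~\cite{AKT}, of whether \dpc\ with arbitrarily many regions is fixed-parameter tractable in $k$ alone. That version contains the problem of finding disjoint paths of minimum total length in a planar graph with unit lengths: replace every edge by a region with two corners.

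We have also not treated surfaces of higher genus. Lemma~\ref{lem:descent} uses no planarity, but the reflection in Lemma~\ref{lem:reflect} and the construction of the annuli do.

\end{document}
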